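\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Finite Morse index solutions: a short proof]
{Finite Morse index solutions of the Allen--Cahn equation in $\R^3$:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, Wang, Wei and Wu proved that a bounded solution of the Allen--Cahn
equation in $\R^3$ with finite Morse index $I>0$ has quadratic energy
growth and at most $2I$ ends, and is axially symmetric when $I=1$.
We give a shorter proof. The ends are counted first, using one integral
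inequality and the Riesz representation theorem, and the energy bound
follows from the count. For the symmetry, an explicit barrier replaces
the refined expansion of the ends.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns bounded solutions, defined on the whole space, of the
Allen--Cahn equation
\begin{equation}\label{ac}
 \Delta u=W'(u)\quad\text{in }\R^3,\qquad W(s)=\tfrac14(1-s^2)^2 .
\end{equation}
They are critical points of the energy
$$E(u,\Omega)=\int_\Omega\Big(\tfrac12|\nabla u|^2+W(u)\Big)\,dx .$$
The linearized operator at $u$ and its quadratic form are
$$L=-\Delta+W''(u),\qquad
 Q(\xi)=\int_{\R^3}\big(|\nabla\xi|^2+W''(u)|\xi|^2\big)\,dx .$$
By the Morse index we mean the maximal dimension of a space of real test
functions on which $Q$ is negative definite. Solutions of index zero are
called stable.

The zero set of a solution resembles a minimal surface in many ways.
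For complete minimal surfaces in $\R^3$, the index controls the genus and
the number of ends, by work of Ros \cite{Ros} and of Chodosh and M\'aximo
\cite{CM}. Schoen \cite{Schoen} characterized the catenoid by its two
regular ends. For the Allen--Cahn equation in the plane, Wang and Wei
\cite{WWa} showed that a solution of finite index has finitely many ends.
In $\R^3$, del Pino, Kowalczyk and Wei \cite{DKW} built finite index
solutions from minimal surfaces, and Florit-Simon \cite{FS} described the
ends of all finite index solutions of quadratic energy growth. Axially
symmetric solutions were studied in \cite{GLW,GWW}. Liang and Yang
\cite{LY} proved the symmetry of two-end solutions whose ends separate
fast enough. Stable solutions in $\R^3$ were classified independently in
\cite{Stable} and \cite{CFFFS}.

The following result is due to Liu, Wang, Wei and Wu
\cite[Theorem 1.1]{LWWW}. Our purpose is to give it a simpler proof.

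\begin{theorem}\label{main}
Suppose that $u$ is a bounded solution of \eqref{ac} whose Morse index $I$
is finite and positive. Then there is a constant $C=C(u)$ such that
\begin{equation}\label{growth}
 E(u,B_R)\le CR^2\qquad\text{for all }R\ge1,
\end{equation}
and the number $N$ of ends of the zero set is finite, with
\begin{equation}\label{count}
 N\le 2I .
\end{equation}
When $I=1$ we have $N=2$, and in suitable orthogonal coordinates
$x=(y,z)\in\R^2\times\R$ the solution has the form
$u(y,z)=\widehat u(|y-a|,z)$ for some $a\in\R^2$.
\end{theorem}

Other proofs of \eqref{growth} have since been given by Hu \cite{Hu} and,
in every dimension, by Gui, Jin, Liu, Wang, Wei and Zhao \cite{GJ}.
For \eqref{count} and the symmetry we know of no earlier proof besides
that of \cite{LWWW}. The argument below differs from it in three ways.

First, we count the ends before bounding the energy. The count applies to
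any finite family of ends and uses no information about the others.
It therefore proves that there are finitely many, and \eqref{growth}
follows in a few lines. No separate analysis of the distant components of
the zero set is needed.

Second, the count needs no Fredholm theory. We use the Dirac-type operator
$\D$ of \cite{LWWW} and observe that
$$\int(1-u^2)^2\Big|\nabla\frac{\Phi}{1-u^2}\Big|^2\le2\int|\D\Phi|^2
 \qquad\text{whenever }Q(\Phi)\ge0 .$$
This inequality replaces the decomposition into normal modes, the weighted
spaces and the expansion of adjoint solutions.

Third, we do not locate the axis in advance. In \cite{LWWW} the axis is
found from a Toda system with a sharp remainder, an expansion of the ends
to order $|y|^{-1}$ and a balancing formula, and the reader is then
referred to \cite{GLW,LY} for the moving planes. We instead write down a
subsolution that gives a comparison principle near infinity. With it the
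moving plane argument takes one paragraph.

Several ideas are borrowed. From \cite{LWWW} come the operator $\D$, the
identities \eqref{kernel} and \eqref{square}, the approximate solutions
decaying like $|y|^{-1}$, the cancellation of a rank in the dimension
count, the blow-down to a lamination, and the use of the half-space
theorem. The Morse theory in Proposition~\ref{ends} appears in
\cite{MPR,LWWW}. The decay of the normal there follows the classical
argument for quasiconformal Gauss maps \cite[Chapter 16]{GT}.
Using a barrier at infinity to move planes goes back at least to Chen and
Li \cite{CL}, and we deform ours by Serrin's sweeping method.

The substantial results that we quote are stated where they are used.
They come from the works on which \cite{LWWW} also rests, namely
\cite{Stable,CFFFS,WWb,MPR,FS,HLSWW}, although from \cite{MPR} we take the
main theorems rather than the stability lemma. The theorem of \cite{FS} is
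needed only for $I=1$. We use no result of \cite{Hu,GJ}, and whatever we
take from \cite{LWWW} is proved again.

Section~\ref{sgeom} describes a single end. Section~\ref{sdirac} contains
the inequality above and an abstract dimension bound.
Section~\ref{scount} deduces \eqref{count} and \eqref{growth}, and
Section~\ref{ssym} proves the symmetry.

\section{Flatness at infinity and the geometry of the ends}\label{sgeom}

In this section we show that each end is a graph whose slope decays like a
power. No bound on the energy or on the number of ends is available yet.

From now on $u$ is as in Theorem~\ref{main}, and constants may depend on
$u$. We write $\Sigma=\{u=0\}$, $x=(y,z)$, $r=|y|$, and
$$g(t)=\tanh\frac t{\sqrt2},\qquad \vp=1-u^2,\qquad
 P=W(u)-\tfrac12|\nabla u|^2=\tfrac14\big(\vp^2-2|\nabla u|^2\big).$$
At regular points of $\Sigma$, the symbols $\nu=\nabla u/|\nabla u|$, $A$,
$H$ and $K$ denote the normal, the second fundamental form, the mean
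curvature and the Gauss curvature.

The constants $\pm1$ and the \emph{planar} solutions $g(e\cdot x+b)$,
$|e|=1$, are stable, while $0$ has infinite index. So $u$ is none of these,
and $|u|<1$. Modica's inequality \cite{Modica} says that $P\ge0$, and by
\cite{CGS} a zero of $P$ would make $u$ planar. Thus
\begin{equation}\label{basic}
 P>0,\qquad \vp+|\nabla u|\le Ce^{-c\dist(x,\Sigma)},
\end{equation}
where the second estimate is standard \cite[Lemma 2.2]{CFFFS}.

Part (a) of the next theorem is proved in \cite{Stable,CFFFS}. Part (b)
collects estimates of Wang and Wei \cite{WWb}, in the form given in
\cite[Theorem 2.3]{CFFFS}.

\begin{theorem}\label{known}
\textup{(a)} A bounded stable solution of \eqref{ac} is planar or equal
to $\pm1$.

\textup{(b)} There are $c,C,\delta>0$ with the following property for all
large $R$. Let $v$ be a stable solution in $B_{2R}(x_0)$ with $|v|<1$ and
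$v(x_0)=0$. Assume that on each ball $B_2(x)$, $x\in B_{3R/2}(x_0)$, it is
uniformly within $\delta$ of some planar solution. Then the zeros of $v$
in $B_{2cR}(x_0)$ lie on ordered graphs $S_1,\dots,S_m\subset\{v=0\}$ of
slope at most $C$ over a disc of radius $4cR$. In that ball
$|\nabla v|\ge c$ on each $S_j$, and
\begin{equation}\label{ww}
 |A|\le \frac CR,\qquad \|H\|_{C^{0,1/2}}\le\frac C{R^{2}},\qquad
 \dist(S_j,S_k)\ge\sqrt2\log R-C\quad(j\ne k).
\end{equation}
If $d_j$ is the signed distance to $S_j$, positive above it, then for one
choice of sign
\begin{equation}\label{sum}
 \Big\|\pm v-\sum_{j=1}^m(-1)^{j-1}g(d_j)+\frac{1+(-1)^m}2
 \Big\|_{C^2(B_{cR}(x_0))}\le\frac C{R^{2}} .
\end{equation}
\end{theorem}

Since $I<\infty$, the solution $u$ is stable outside a ball. By (a), every
limit of translates $u(x_k+\cdot)$ with $|x_k|\to\infty$ is planar or equal
to $\pm1$. Hence (b) applies at each distant zero $x_0$, with $R=|x_0|/4$.

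Let $d$ be the signed distance to $\Sigma$, with the sign of $u$.
In \eqref{sum}, the term of a sheet at distance $\rho$ is constant up to
$O(e^{-\sqrt2\rho})$ in $C^2$. The separation in \eqref{ww} therefore
gives, for large $|x|$ and $k=0,1,2$,
\begin{equation}\label{profile}
 \big|\nabla^k\big(u-g(d)\big)\big|\le C|x|^{-2}e^{\sqrt2|d|}
 \qquad\text{where }|d|\le\tfrac12\log|x|+2 .
\end{equation}

We first show that $\Sigma$ looks flat from far away. The point of the
proof is that stability can be tested on all sheets at once.

\begin{lemma}\label{flat}
If $R_j\to\infty$, then a subsequence of $\Sigma/R_j$ converges in
$\R^3\setminus\{0\}$, sheet by sheet in $C^2$, to a union of parallel
planes. In particular, $|x||A(x)|\to0$ as $|x|\to\infty$ on $\Sigma$.
\end{lemma}

\begin{proof}
By \eqref{ww} and Schauder estimates, a subsequence converges in this sense
to a minimal lamination of $\R^3\setminus\{0\}$ with $|x||A|\le C$.
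Disjoint planes are parallel, so it suffices to exclude a nonflat leaf.
Suppose there is one.

A minimal lamination with this curvature bound extends across the origin
\cite[Theorem 1.1]{MPR}. A complete connected embedded minimal surface with
$|x||A|$ bounded is proper and has finite total curvature
\cite[Theorem 1.2]{MPR}. Two disjoint proper minimal surfaces in $\R^3$ are
planes \cite{HM}. Consequently the extended lamination has just one leaf
$S$, and $S$ has quadratic area growth.

Fix $q\in S\setminus\{0\}$ with $A(q)\neq0$, and let
$\zeta\in C_c^\infty(\R^3\setminus\{0\})$ equal one on $B_{|q|/2}(q)$.
Choose a compact connected domain in $S\setminus\{0\}$ whose interior
contains $S\cap\operatorname{supp}\zeta$. For large $j$, the nearby part of
$\Sigma/R_j$ covers this domain with some number $m_j\ge1$ of sheets.
The function $\zeta_j=\zeta(\cdot/R_j)$ is supported where $u$ is stable,
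so it satisfies the Sternberg--Zumbrun inequality \cite{SZ}
$$\int\big(|\nabla^2u|^2-|\nabla|\nabla u||^2\big)\zeta_j^2
 \le\int|\nabla u|^2|\nabla\zeta_j|^2 .$$

The bracket on the left is at least the squared norm of $\nabla^2u$
restricted to the tangent plane of the level set. Where $|d|\le1$, this
restriction is $g'(d)\nabla^2d+O(R_j^{-2})$ by \eqref{profile}. Each sheet
near $R_jq$ therefore contributes at least a constant $c_0>0$ independent
of $\zeta$.

On the right, the points with $|d|\ge R_j^{1/2}$ contribute $o(1)$ by
\eqref{basic}. Integrating \eqref{basic} along the normal lines of $\Sigma$
bounds the rest by $Cm_j\big(\int_S|\nabla\zeta|^2+o(1)\big)$, with $C$
independent of $\zeta$. Dividing by $m_j$, we obtain
$c_0\le C\int_S|\nabla\zeta|^2$. Logarithmic cutoffs at the origin and at
infinity make this integral arbitrarily small, a contradiction.
\end{proof}

By Lemma~\ref{flat} we may fix $R_0$ so that, on $\Sigma\setminus B_{R_0}$,
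the Hessian of $|x|^2/2$ is at least $1-|x||A|\ge\frac12$. All critical
points of $|x|$ there are nondegenerate minima, and an ascending gradient
line cannot approach a minimum. Hence, if $R>R_0$ is a regular value, the
gradient flow carries each circle of $\Sigma\cap\partial B_R$ to infinity.
It sweeps out an annulus that meets every larger sphere in one circle.
We call it an \emph{annular end}. Different circles give disjoint annular
ends.

\begin{proposition}\label{ends}
Let $\Gamma$ be an annular end. After a rotation depending on $\Gamma$, it
coincides outside a compact set with a graph $z=f(y)$, $r>r_0$, on which
$u_z>0$. Moreover $|\nabla f|\le Cr^{-\alpha}$ for some
$\alpha\in(0,\frac13]$.
\end{proposition}

\begin{proof}
Let $\gamma_s=\Gamma\cap\partial B_s$. Along a gradient line parametrized
by $s=|x|$, with unit tangent $T$, we have
$\big|\frac d{ds}(x\cdot\nu)\big|=s|A(T,T)|\to0$. Thus $x\cdot\nu=o(s)$.
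By Lemma~\ref{flat}, $\nu$ is uniformly close to a single vector $n_s$ on
$\gamma_s$. The tangent of $\gamma_s$ is orthogonal to $x$ and $\nu$, so
$\gamma_s$ runs monotonically along the equator orthogonal to $n_s$.
Being embedded, it goes around once. Therefore $\gamma_s$ has length
$O(s)$ and $\Gamma\cap B_s$ has area $O(s^2)$.

The curve $\nu(\gamma_s)\subset\mathbb S^2$ has length at most
$\ell(s)=\int_{\gamma_s}|A|=o(1)$, so it encloses a signed area
$O(\ell(s)^2)$. By Stokes' theorem, the integral of $K$ between two circles
is the difference of these signed areas. Since $|A|^2=H^2-2K$ and
$|H|\le C|x|^{-2}$, the function
$\mu(s)=\int_{\Gamma\setminus B_s}|A|^2$ is finite, and
$$\mu(s)\le Cs^{-2}+C\ell(s)^2\le Cs^{-2}+Cs\int_{\gamma_s}|A|^2
 \le Cs^{-2}-Cs\mu'(s).$$
Integrating, we get $\mu(s)\le Cs^{-3\alpha}$ for some
$\alpha\in(0,\frac13]$.

Rescale $\Gamma\cap(B_{2s}\setminus B_s)$ to unit size. It then has bounded
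curvature and bounded intrinsic diameter, and
$\int|\nabla\nu|^3\le Cs^{-3\alpha}$. By Morrey's inequality, $\nu$
oscillates by $O(s^{-\alpha})$ on it. Summing over dyadic scales and
rotating, we find $\nu=e_3+O(|x|^{-\alpha})$. As $x\cdot\nu=o(|x|)$, the
vertical projection of the distant part of $\Gamma$ is a finite covering of
the exterior of a disc. Its sheets are ordered by height and $\Gamma$ is an
annulus, so there is only one.
\end{proof}

\section{A coercive estimate for the first-order operator}\label{sdirac}

In this section we reduce \eqref{count} to the construction of approximate
solutions of a first-order equation. For $v\in\R^3$, the Pauli matrices
give
$$\sigma\cdot v=\begin{pmatrix}v_3&v_1-iv_2\\ v_1+iv_2&-v_3\end{pmatrix}.$$
This matrix is Hermitian and trace-free, and its square is $|v|^2$.
Following \cite{LWWW}, we let $\D=\sigma\cdot\nabla-\sqrt2u$ act on
$\C^2$-valued functions. From $(\sigma\cdot\nabla)^2=\Delta$,
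$\Delta u=-u\vp$ and $\nabla\vp=-2u\nabla u$ we get
\begin{equation}\label{kernel}
 \D\Big(\frac{\vp}{\sqrt2}-\sigma\cdot\nabla u\Big)=0 .
\end{equation}
Expanding the square and using $2u^2=W''(u)+\vp$, we also have
\begin{equation}\label{square}
 \|\D\Phi\|_2^2=Q(\Phi)
 +\int\big\langle(\vp+\sqrt2\,\sigma\cdot\nabla u)\Phi,\Phi\big\rangle,
 \qquad\Phi\in C_c^\infty(\R^3;\C^2).
\end{equation}
The last term is positive. The next lemma shows that it is large enough to
control the norm
$$\|\Phi\|_*^2=\int\vp^2\Big|\nabla\frac\Phi\vp\Big|^2
 +\int\frac P\vp|\Phi|^2 .$$

\begin{lemma}\label{coercive}
If $\Phi\in C_c^\infty(\R^3;\C^2)$ and $Q(\Phi)\ge0$, then
$\|\Phi\|_*^2\le3\|\D\Phi\|_2^2$.
\end{lemma}

\begin{proof}
The smaller eigenvalue of the matrix in \eqref{square} is
$$\vp-\sqrt2|\nabla u|=\frac{4P}{\vp+\sqrt2|\nabla u|}\ge\frac{2P}\vp .$$
Hence $Q(\Phi)+2\int P\vp^{-1}|\Phi|^2\le\|\D\Phi\|_2^2$.
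Direct differentiation gives $L\vp=2|\nabla u|^2-\vp^2=-4P$, so
$$\int\vp^2\Big|\nabla\frac\Phi\vp\Big|^2
 =Q(\Phi)+4\int\frac P\vp|\Phi|^2\le2\|\D\Phi\|_2^2 .$$
Adding the two estimates proves the lemma.
\end{proof}

We can now bound the number of approximate solutions by the index.

\begin{proposition}\label{dim}
Let $\Theta_1,\dots,\Theta_n:\R^3\to\C^2$ be smooth, and assume that
\begin{enumerate}
\item[(i)] no nontrivial linear combination of the $\Theta_i$ lies in $L^2$;
\item[(ii)] $\int_{B_{2R}\setminus B_R}|\Theta_i|^2\le C$ for all $R\ge1$;
\item[(iii)] $\int|\D\Theta_i||\Phi|\le C\|\Phi\|_*$ for all
$\Phi\in C_c^\infty(\R^3;\C^2)$.
\end{enumerate}
Then $n\le2I$.
\end{proposition}

\begin{proof}
We use the complex bilinear pairing $[\Phi,\Psi]=\int\det(\Phi,\Psi)$.
Because $\sigma\cdot v$ is trace-free,
$\det((\sigma\cdot v)\Phi,\Psi)=-\det(\Phi,(\sigma\cdot v)\Psi)$.
Integration by parts gives
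$$[\D\Phi,\Psi]=[\Phi,\D\Psi]$$
when one factor has compact support.

Let $\xi_1,\dots,\xi_I$ span a space of test functions on which $Q$ is
negative definite. Put
$$\Lambda=\Big\{\sum_j(L\xi_j)c_j:\ c_j\in\C^2\Big\},\qquad
 X=\{\Phi\in C_c^\infty(\R^3;\C^2):\ [\Lambda,\Phi]=0\}.$$
Then $\dim_\C\Lambda=2I$. The four real components of any $\Phi\in X$ are
$Q$-orthogonal to all the $\xi_j$. Since $I$ is maximal, $Q(\Phi)\ge0$, and
Lemma~\ref{coercive} applies on $X$.

By (iii), $\D\Phi\mapsto[\D\Theta_i,\Phi]$ is a well defined and bounded
functional on $\D X\subset L^2$. The Riesz theorem provides
$\psi_i\in L^2$ with $[\Theta_i-\psi_i,\D\Phi]=0$ for every $\Phi\in X$.
The distribution $\D(\Theta_i-\psi_i)$ thus vanishes on $X$, which means
that it belongs to $\Lambda$. In particular $\Theta_i-\psi_i$ is smooth.
Let $Y$ be the span of these $n$ functions and $Y_0$ the kernel of
$\D:Y\to\Lambda$. By (i),
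$$n=\dim Y=\dim Y_0+\dim\D Y .$$

Let $\chi_R$ be a cutoff equal to one on $B_R$ and supported in $B_{2R}$,
with $|\nabla\chi_R|\le C/R$. For $\Psi\in Y_0$, (ii) gives
$$\|\D(\chi_R\Psi)\|_2=\|(\sigma\cdot\nabla\chi_R)\Psi\|_2=O(R^{-1}).$$
This has two consequences. First, for $\Psi'\in Y$ and large $R$,
$$[\Psi,\D\Psi']=[\chi_R\Psi,\D\Psi']
 =[(\sigma\cdot\nabla\chi_R)\Psi,\Psi']=O(R^{-1}),$$
so $[\Psi,\D Y]=0$. Second, if $[\Psi,\Lambda]=0$, then $\chi_R\Psi\in X$
for large $R$. Lemma~\ref{coercive} then gives $\|\chi_R\Psi\|_*\to0$, and
$\Psi=0$ because $P>0$.

Therefore $\Psi\mapsto[\Psi,\cdot\,]$ embeds $Y_0$ in the dual of
$\Lambda/\D Y$. Hence $\dim Y_0\le2I-\dim\D Y$, which says that $n\le2I$.
\end{proof}

\section{Upper bound of the ends and quadratic energy growth}\label{scount}

In this section we attach one approximate solution to each annular end.
We multiply a column of the exact solution \eqref{kernel} by an
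antiholomorphic function and cut off the product at a logarithmic distance
from the end.

\begin{lemma}\label{spinor}
For each annular end $\Gamma$ there is a smooth $\Theta:\R^3\to\C^2$
satisfying \textup{(ii)} and \textup{(iii)} of Proposition~\ref{dim}.
It is supported where $\dist(x,\Gamma)\le\frac12\log|x|+1$, and
$|\Theta|\ge c/|x|$ at all distant points with $\dist(x,\Gamma)\le1$.
\end{lemma}

\begin{proof}
A rotation of $\R^3$ conjugates $\D$ by a constant matrix in $SU(2)$, so we
may work in the coordinates of Proposition~\ref{ends}. Take $r_0$ large,
put $t=z-f(y)$ and $T=\frac12\log r$, and consider the tube
$\{r>r_0,\ |t|\le T+1\}$. By the separation in \eqref{ww}, the zero nearest
to a point of the tube lies on $\Gamma$. Thus $d=t+o(1)$ and
$\nabla d=e_3+O(r^{-\alpha})$ there. The error in \eqref{profile} is at
most $Cr^{\sqrt2-2}e^{-\sqrt2|t|}$. Hence, in the tube,
\begin{equation}\label{tube}
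 ce^{-\sqrt2|t|}\le\vp\le Ce^{-\sqrt2|t|},\qquad
 |\nabla_yu|\le Cr^{-\alpha}\vp,\qquad u_z>0 .
\end{equation}

Let $\chi$ be a cutoff with bounded gradient, supported in the tube and
equal to one where $r\ge2r_0$ and $|t|\le T$. With $\bar w=y_1-iy_2$ and
$u_j=\partial_{y_j}u$, define
$$\Theta=\frac{\chi}{\bar w}\,\Xi,\qquad
 \Xi=\begin{pmatrix}-(u_1-iu_2)\\ \vp/\sqrt2+u_z\end{pmatrix}.$$
We have $\vp/\sqrt2\le|\Xi|\le\sqrt2\vp$ in the tube. This gives (ii) and
the lower bound for $|\Theta|$. Since $\Xi$ is the second column in
\eqref{kernel} and $(\partial_{y_1}-i\partial_{y_2})\bar w=0$,
$$\D\Theta=\frac{(\sigma\cdot\nabla\chi)\,\Xi}{\bar w}
 +\frac{2\chi}{\bar w^2}\begin{pmatrix}0\\u_1-iu_2\end{pmatrix}.$$
By \eqref{tube}, it follows that
\begin{equation}\label{error}
 |\D\Theta|\le C\vp\big(r^{-2-\alpha}+r^{-1}\mathbf 1_{\{|t|\ge T\}}\big).
\end{equation}

To check (iii), write $\Phi=\vp\eta$ and set
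$$a(y)=\frac12\int_{|t|\le1}\eta\,dz,\qquad
 b(y)^2=\int_{|t|\le T+1}\vp^2|\nabla\eta|^2\,dz .$$
The Cauchy--Schwarz inequality on vertical segments and \eqref{tube} give
$|\eta-a|\le Cb/\vp$. Hence $|\Phi|\le C(\vp|a|+b)$ in the tube.
Where $|t|\ge T$ we have $\vp\le Cr^{-1/\sqrt2}$. Since $\alpha\le\frac13$,
\eqref{error} yields
\begin{align*}
 \int|\D\Theta||\Phi|\,dx
 &\le C\int_{r>r_0}\big(r^{-2-\alpha}|a|+r^{-3/2}b\big)\,dy\\
 &\le C\Big(\int_{r>r_0}\big(r^{-2-\alpha}|a|^2+b^2\big)\,dy\Big)^{1/2}.
\end{align*}
Integration along rays in the plane gives the Hardy inequality
$$\int_{r>r_0}r^{-2-\alpha}|a|^2\le C\int_{r>r_0}|\nabla a|^2
 +C\int_{r_0<r<2r_0}|a|^2 .$$
Now $|\nabla a|\le Cb$ and $\int b^2\le\|\Phi\|_*^2$. The last integral
above is at most $C\|\Phi\|_*^2$, because $P$ has a positive minimum on
each compact set. This proves (iii).
\end{proof}

\begin{proof}[Proof of \eqref{count} and \eqref{growth}]
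Let $R>R_0$ be a regular value of $|x|$ on $\Sigma$. Let
$\Gamma_1,\dots,\Gamma_n$ be the annular ends issuing from the circles of
$\Sigma\cap\partial B_R$, and let $\Theta_1,\dots,\Theta_n$ be given by
Lemma~\ref{spinor}. By the separation in \eqref{ww}, only $\Theta_i$ is
nonzero at distant points within distance one of $\Gamma_i$. Since
$|x|^{-2}$ is not integrable over those points, condition (i) holds.
Proposition~\ref{dim} gives $n\le2I$.

As $R$ increases, no circle disappears, and each minimum of $|x|$ creates a
new one. So there are finitely many minima outside $B_{R_0}$. Beyond the
last of them, $\Sigma$ is the union of $N\le2I$ annular ends.

By Proposition~\ref{ends}, $\Sigma$ is now contained in the union of a ball
and $N$ entire Lipschitz graphs, each over its own plane. For each of these
sets $S$, the integral of $e^{-c\dist(x,S)}$ over $B_R$ is $O(R^2)$.
Together with \eqref{basic}, this proves \eqref{growth}.
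\end{proof}

For the case $I=1$ we need two further known results,
\cite[Theorem 1.4]{FS} and \cite[Theorem 1]{HLSWW}.

\begin{theorem}\label{structure}
\textup{(a)} Let $u$ be a bounded finite index solution of \eqref{ac}
satisfying \eqref{growth}. After a rotation, its zero set outside a compact
set consists of graphs $f_1<\dots<f_N$ over the exterior of a disc, with
$$f_i=c_i\log r+b_i+o(1),\qquad c_{i+1}-c_i>\sqrt2 .$$

\textup{(b)} A nonconstant bounded solution of \eqref{ac} whose zero set
lies in a half-space is planar.
\end{theorem}

By (b), some $c_i$ is positive and some $c_i$ is negative. If $I=1$, then
\eqref{count} forces $N=2$.

\section{Decay of the discrepancy and axial symmetry}\label{ssym}

In this section $I=1$. We denote the two graphs by $f_-<f_+$, so that
\begin{equation}\label{two}
 f_\pm=c_\pm\log r+b_\pm+o(1),\qquad c_-<0<c_+,\qquad
 p:=\sqrt2(c_+-c_-)>2 .
\end{equation}
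Changing the sign of $u$ if necessary, we take $u<0$ between them.
Since \eqref{two} is preserved by horizontal translations and rotations,
what follows holds for any such choice of coordinates.
Let $\theta$ be the polar angle of $y$, and put
$$F_\pm=c_\pm\log(1+r)+b_\pm,\qquad U_0=1+g(z-F_+)+g(F_--z).$$
Note that $U_0$ is decreasing in $r$.

The next lemma contains all the asymptotic information that we need.

\begin{lemma}\label{decay}
As $|x|\to\infty$ we have $u-U_0\to0$ and, in $\{r\ge1\}$,
$$P+r^{-2}|\partial_\theta u|=o(|x|^{-2}).$$
\end{lemma}

\begin{proof}
Where $|z|\ge\sqrt r$, we have $\dist(x,\Sigma)\ge c|x|^{1/2}$ and the
claims follow from \eqref{basic}. We work from now on in $|z|\le2\sqrt r$.

The slopes of $f_\pm$ tend to zero by Proposition~\ref{ends}, and
$H=O(r^{-2})$. Hence $f_\pm-c_\pm\log r-b_\pm$ tends to zero and solves
$a_{ij}\partial_{ij}(\cdot)=O(r^{-2})$ with $a_{ij}\to\delta_{ij}$.
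Interior $C^{1,\beta}$ estimates on rescaled annuli show that its gradient
is $o(r^{-1})$. Thus $|\nabla f_\pm|=O(r^{-1})$ and
$\partial_\theta f_\pm=o(1)$. Let $d_\pm$ be the signed distances to the
two ends, with the sign that $u$ has near each of them. Then
\begin{equation}\label{dpm}
 d_\pm=\pm(z-f_\pm)+o(1),\qquad\partial_\theta d_\pm=o(1).
\end{equation}
The second relation holds because $\partial_\theta$ is a Killing field, so
that $\partial_\theta d_\pm$ is constant along normal lines.

Put $U=1+g(d_+)+g(d_-)$ and $\psi=u-U$. By \eqref{sum}, $\psi=O(r^{-2})$ in
$C^2$. With \eqref{dpm}, this proves the claims about $u-U_0$ and
$\partial_\theta u$. By \eqref{two} and \eqref{dpm},
$$\big(1+g(d_+)\big)\big(1+g(d_-)\big)\le4e^{\sqrt2(d_++d_-)}=O(r^{-p}).$$
In particular $\psi=O(r^{-p})$ on $\Sigma$. The two quantities
$$W(U)-\tfrac12|\nabla U|^2,\qquad W'(U)-W'(g(d_+))-W'(g(d_-))$$
are polynomials in $g(d_\pm)$ and $\nabla d_+\cdot\nabla d_-$ that vanish
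when either $g(d_\pm)$ equals $-1$. So both are $O(r^{-p})$. To prove the
claim about $P$, it remains to show that $|\psi|+|\nabla\psi|=o(r^{-2})$.

We have $\Delta d_\pm=H_\pm+O(|d_\pm||A|^2)$, with the curvatures evaluated
at the nearest point of the corresponding end. Lemma~\ref{flat} then gives
$$-\Delta\psi+W''(U)\psi=g'(d_+)H_++g'(d_-)H_-+o(r^{-2}).$$
Take $x_k\to\infty$ with $|z_k|\le\sqrt{r_k}$. Along a subsequence,
$r_k^2\psi(x_k+\cdot)$ converges in $C^1_{\rm loc}$ to a bounded function
$v$. We must show that $v=0$. If $\dist(x_k,\Sigma)\to\infty$, then
$\Delta v=2v$, and this is clear. Otherwise, after a translation,
$$-\Delta v+W''(g(z))v=h(y)g'(z),\qquad v(y,0)=0,$$
with $h$ bounded. The function $a(y)=\int vg'\,dz\big/\int(g')^2dz$ solves
$-\Delta a=h$, so $v-ag'$ is a bounded solution of the homogeneous
equation. By the standard nondegeneracy of $g$ (see \cite{DKW}), every such
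solution is a constant multiple of $g'(z)$. Thus $v$ is a function of $y$
times $g'(z)$, and $v(y,0)=0$ gives $v=0$.
\end{proof}

We now construct the barrier. The M\"obius map
$G(s,k)=(s-k)/(1-ks)$ sends $g$ to a translate of $g$, so it turns $u$ into
a solution up to an error of size $kP$. In a half-space we can let $k$ be a
bounded concave function of $\theta$. The resulting gain is of order
$r^{-2}$, which beats that error by Lemma~\ref{decay}.

\begin{lemma}\label{barrier}
In $\{y_1\ge1\}$, where $|\theta|<\pi/2$, define
$$u_\tau=G(u,\kappa)-\frac{\tau}{20|x|^2},\qquad
 \kappa=\tau\cos\frac\theta2 .$$
There are $\tau_0\in(0,\frac1{10})$ and $R_1$ such that, for
$0<\tau\le\tau_0$ and $|x|\ge R_1$,
$$\Delta u_\tau>W'(u_\tau),\qquad u_\tau<u,\qquad
 u_\tau\le u-\frac\tau{10}\quad\text{where }|u|\le\frac9{10}.$$
\end{lemma}

\begin{proof}
The last two inequalities follow from
$G(u,\kappa)=u-\kappa\vp/(1-\kappa u)$ and
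$\tau/\sqrt2\le\kappa\le\tau$.

Since $G(g,k)$ is a translate of $g$, we have
$G_sW'(s)+2G_{ss}W(s)=W'(G)$. Substituting $|\nabla u|^2=2W(u)-2P$, we find
for $G=G(u,\kappa)$ that
$$\Delta G-W'(G)=-2PG_{ss}+G_k\Delta\kappa
 +2G_{sk}\nabla u\cdot\nabla\kappa+G_{kk}|\nabla\kappa|^2 .$$
Here $G_k=-\vp/(1-\kappa u)^2$, $G_{ss}=O(\tau)$, $G_{sk}=O(1)$ and
$G_{kk}=O(\vp)$. Also $\Delta\kappa=-\kappa/(4r^2)$,
$|\nabla\kappa|\le\tau/r$ and
$|\nabla u\cdot\nabla\kappa|\le\tau r^{-2}|\partial_\theta u|$.
As $4\sqrt2<6$, for small $\tau$ we obtain from Lemma~\ref{decay}
$$\Delta G-W'(G)\ge\frac{\tau\vp}{6r^2}
 -C\tau\big(P+r^{-2}|\partial_\theta u|\big)
 \ge\frac\tau{|x|^2}\Big(\frac\vp6-o(1)\Big),$$
where $o(1)\to0$ as $|x|\to\infty$, uniformly in $\tau$. Finally,
$W''(u)=2-3\vp$ and $\Delta|x|^{-2}=2|x|^{-4}$, so
$$\Delta u_\tau-W'(u_\tau)\ge\frac\tau{|x|^2}
 \Big(\frac\vp6+\frac{2-3\vp}{20}-C\tau-o(1)\Big)
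 \ge\frac\tau{|x|^2}\Big(\frac1{10}-C\tau-o(1)\Big).$$
This is positive for small $\tau$ and large $|x|$.
\end{proof}

Let $\Pi_\lambda=\{y_1>\lambda\}$, let $x^\lambda$ be the reflection of $x$
in $\partial\Pi_\lambda$, and put $u^\lambda(x)=u(x^\lambda)$.
The barrier reduces the comparison of $u^\lambda$ with $u$ to a fixed ball.

\begin{proposition}\label{compare}
There is $R$ such that, for every $\lambda\ge1$, the inequality
$u^\lambda\ge u$ in $\Pi_\lambda\cap\overline{B_R}$ implies
$u^\lambda\ge u$ in $\Pi_\lambda$.
\end{proposition}

\begin{proof}
We first note that, uniformly in $\lambda\ge1$,
\begin{equation}\label{infty}
 u-u^\lambda\le o(1)\qquad\text{as }|x|\to\infty\text{ in }\Pi_\lambda .
\end{equation}
Indeed, the reflection decreases $r$ and preserves $z$. Along a sequence
with $x^\lambda\to\infty$, \eqref{infty} follows from $u-U_0\to0$ and the
monotonicity of $U_0$. If instead $x^\lambda$ stays bounded, then so does
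$z$, and $u(x)\to-1$.

Choose $R\ge R_1$, independent of $\lambda$, so that
$u-u^\lambda\le\tau_0/20$ in $\Omega=\Pi_\lambda\setminus\overline{B_R}$.
By hypothesis $u^\lambda\ge u>u_\tau$ on $\partial\Omega$. Let
$Z=\overline\Omega\cap\{|u|\le\frac9{10}\}$, and call
$\tau\in(0,\tau_0]$ admissible if $u_\tau\le u^\lambda$ on $Z$.
The admissible set is closed in $(0,\tau_0]$, and it contains $\tau_0$ by
Lemma~\ref{barrier}.

Let $\tau$ be admissible. At a point of $\Omega$ where $u_\tau>u^\lambda$,
we have $|u|>\frac9{10}$ and both values lie in $[u-\tau_0/20,u]$.
Since $W''\ge1$ on that interval, the function $v=(u_\tau-u^\lambda)_+$,
extended by zero outside $\Omega$, is a bounded weak solution of
$\Delta v\ge v$ in $\R^3$. Hence $v=0$, that is, $u_\tau\le u^\lambda$ in
$\Omega$. The inequality is strict, because a strict subsolution cannot
touch a solution from below. By \eqref{infty} and Lemma~\ref{barrier}, we
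also have $u^\lambda-u_\tau\ge\tau/10-o(1)$ at infinity in $Z$.
So $\inf_Z(u^\lambda-u_\tau)>0$, and the admissible set is open.

Every $\tau\in(0,\tau_0]$ is therefore admissible. Letting $\tau\to0$ gives
$u\le u^\lambda$ in $\Omega$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{main}]
Fix any horizontal direction and take it as the $y_1$-direction.
On each horizontal line, $u>-1$ and $u\to-1$ at both ends. We may thus
place the origin so that $\partial_{y_1}u>0$ at some point of $\{y_1=1\}$.
The set of $\lambda\ge1$ for which $u^\lambda\ge u$ in $\Pi_\lambda$ is
closed and does not contain $1$. By Proposition~\ref{compare} it contains
$[R,\infty)$. Let $\lambda_0>1$ be its least element, and suppose that
$u^{\lambda_0}\not\equiv u$. By the strong maximum principle and Hopf's
lemma, $(u^{\lambda_0}-u)/(y_1-\lambda_0)$ extends to a positive function
on $\overline{\Pi_{\lambda_0}}$. The quotient $(u^\lambda-u)/(y_1-\lambda)$
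is jointly continuous in $(\lambda,x)$, so it stays positive on
$\overline{\Pi_\lambda}\cap\overline{B_R}$ for $\lambda$ slightly below
$\lambda_0$. By Proposition~\ref{compare}, this contradicts the choice of
$\lambda_0$. Hence $u$ is symmetric about $\{y_1=\lambda_0\}$.

We have found a plane of symmetry normal to every horizontal direction.
It is unique, since two parallel ones would make $u$ periodic along
horizontal lines. Two orthogonal planes of symmetry meet in a vertical line
$\{y=a\}$, and $u$ is invariant under $y\mapsto2a-y$. This map takes each
vertical plane of symmetry to a parallel one, hence to itself. All of these
planes therefore contain the line $\{y=a\}$, and
$u(y,z)=\widehat u(|y-a|,z)$.
\end{proof}

\end{document}
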